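\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Rk}[2]{\mathbf{R}_{#1}(#2)}
\newcommand{\Full}[1]{\mathrm{P}_{#1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Bilinear Complexity of Polynomial Multiplication\\
over $\F_q$ up to Degree $q^2/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bilinear complexity (tensor rank) of multiplying two polynomials
with $n$ coefficients over $\F_q$, for every $q$ and every $n\le q^2/2+1$. It equals
$\max\{2n-1,\ 3n-2-\lfloor q/2\rfloor\}$. Thus the Chinese remainder algorithm with
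linear and quadratic moduli is optimal for as long as such moduli are available.
The formula had been known only for $n\le q+2$, by a theorem of Kaminski and Bshouty
(1989). The smallest new case is $n=6$ over $\F_3$, where the rank is $15$.

The proof restricts the output of the product to a subspace, classifies such subspaces
by a list of integers, and bounds each class by a Koszul flattening. It uses no
computer search. The same formula gives the exact number of nonscalar multiplications
in division-free straight-line programs. In characteristic $2$ it stays exact when
divisions are allowed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Full{n}$ be the bilinear map that multiplies two polynomials $f,g$ of degree less
than $n$. A \emph{bilinear algorithm} for $\Full{n}$ over a field $\F$ is an identity
\[
  fg=\sum_{\lambda=1}^{r}u_\lambda(f)\,v_\lambda(g)\,w_\lambda ,
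\]
where $u_\lambda,v_\lambda$ are linear forms and the $w_\lambda$ are fixed polynomials
of degree at most $2n-2$. The least possible $r$ is the \emph{bilinear complexity}, or
\emph{rank}, $\Rk{\F}{\Full{n}}$.

Over an infinite field the rank is $2n-1$. Over $\F_q$ one runs out of evaluation
points, and the standard remedy is to reduce modulo irreducible polynomials of higher
degree. Whether this remedy is optimal has been known only while $n$ is linear in $q$.
This paper answers the question for the whole range in which quadratic moduli suffice.

\subsection{Exact values for polynomial multiplication}

The rank is always at least $2n-1$~\cite{fz}. Evaluation and interpolation~\cite{toom}
attain this value when $2n-1\le q+1$, and Winograd~\cite{winograd} showed that it cannot
be attained otherwise. Kaminski and Bshouty~\cite{kb} proved that
\begin{equation}\label{eq:formula}
  \Rk{\F_q}{\Full{n}}=3n-2-\lfloor q/2\rfloor
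\end{equation}
for $q/2+1<n\le q+2$, and Averbuch, Bshouty, and Kaminski~\cite{abk} classified optimal
algorithms for small degrees. The upper bound in~\eqref{eq:formula} comes from the
Chinese remainder theorem and remains valid until $n$ is about $q^2/2$. For $n>q+2$ the
only exact value we know of in the literature is $\Rk{\F_2}{\Full{5}}=13$; see the tables
in~\cite{wang}.

\subsection{Lower bounds for longer polynomials}

An algorithm for $\Full{n}$ yields a linear code of dimension $n$ and distance at least
$n$~\cite{brockett,lempel}. From this, Brown and Dobkin~\cite{brown} obtained the
asymptotic bound $3.52n$ over $\F_2$. For fixed $q$, Kaminski and Bshouty~\cite{kb} proved
the bound $3n-o(n)$. They later extended it to quadratic algorithms~\cite{bk90} and to
straight-line programs~\cite{bk06}, and Kaminski~\cite{kaminski} raised the constant
slightly above $3$. These estimates do not give the rank for any individual $n$.
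On the upper side, interpolation on curves~\cite{chudnovsky} shows that the rank is
linear in $n$; see the survey~\cite{survey}.

Individual cases have been attacked by computer~\cite{bdez,wang}. Most recently,
Wang~\cite{wang} combined substitution with a classification of the subspaces of one
argument. For the first open case over $\F_3$ this gave
$14\le\Rk{\F_3}{\Full{6}}\le15$.

\subsection{Our contributions}

Put
\[
  N_q=\begin{cases}
    q^2/2+1 & \text{if $q$ is even},\\
    6 & \text{if $q=3$},\\
    (q^2+5)/2 & \text{if $q\ge5$ is odd}.
  \end{cases}
\]
Our main result extends~\eqref{eq:formula} from $q+2$ to $N_q$. It also shows that no
extension beyond order $q^2$ is possible.

\begin{theorem}[Exact rank]\label{thm:rank}
For every prime power $q$ and every $n\ge1$,
\[
  \Rk{\F_q}{\Full{n}}\ \ge\ 3n-2-\lfloor q/2\rfloor .
\]
Equality holds for $q/2+1\le n\le N_q$. The inequality is strict for
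$n\ge\frac94(q^2+q)+12$.
\end{theorem}

Together with the classical value $2n-1$ for $n\le q/2+1$, this determines the rank for
all $n\le N_q$. Table~\ref{tab:values} lists some of the new values. Rank is invariant
under permuting the factors of a tensor, so the same values hold for the product of an
$n\times n$ Toeplitz or Hankel matrix with a vector.

\begin{table}[ht]
\centering
\begin{tabular}{rlll}
\toprule
$q$ & previously exact~\cite{kb} & \textbf{newly exact} & rank in the new range\\
\midrule
$3$   & $n\le5$   & $n=6$               & $15$\\
$4$   & $n\le6$   & $7\le n\le9$        & $3n-4$\\
$5$   & $n\le7$   & $8\le n\le15$       & $3n-4$\\
$7$   & $n\le9$   & $10\le n\le27$      & $3n-5$\\
$8$   & $n\le10$  & $11\le n\le33$      & $3n-6$\\
$9$   & $n\le11$  & $12\le n\le43$      & $3n-6$\\
$16$  & $n\le18$  & $19\le n\le129$     & $3n-10$\\
$256$ & $n\le258$ & $259\le n\le32769$  & $3n-130$\\
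\bottomrule
\end{tabular}
\caption{Values of $\Rk{\F_q}{\Full{n}}$ given by Theorem~\ref{thm:rank}.}
\label{tab:values}
\end{table}

The lower bound does not depend on the algorithm being bilinear.

\begin{theorem}[Straight-line programs]\label{thm:slp}
Consider a straight-line program over $\F_q$ that computes the coefficients of $fg$,
as formal polynomials in the coefficients of $f$ and $g$, with $r$ nonscalar operations.
Then $r\ge2n-1$, and
\begin{enumerate}
\item[(a)] $r\ge3n-2-\lfloor q/2\rfloor$ if the program has no divisions;
\item[(b)] $r\ge3n-2-\lceil q/2\rceil$ in general.
\end{enumerate}
\end{theorem}

So for $n\le N_q$, no division-free program beats the best bilinear algorithm. Divisions
save nothing when $q$ is even, and at most one operation when $q$ is odd.

As in Wang~\cite{wang}, the proof restricts a factor of the tensor to
subspaces and bounds each restriction in terms of the class of the subspace. One then
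reaches these subspaces from an arbitrary algorithm by substitution~\cite{pan}, using the
finiteness of the field to control the cases. Three ingredients make the proof work for all
$q$ and $n$ at once.

First, we restrict the output factor, and we classify a subspace by a discrete
invariant, its \emph{type}. This is the list of degrees of a reduced polynomial
basis~\cite{forney}, or equivalently the splitting type of a vector bundle on the
projective line. Second, we use the Koszul flattenings of Landsberg and
Ottaviani~\cite{lo}, which generalize an inequality of Strassen~\cite{strassen83}.
Landsberg~\cite{landsberg} combined them with substitution for matrix multiplication.
Split bundles are also used by Li~\cite{li} to compute Koszul matrices of complex Hankel
tensors. Third, we choose a maximal family of
output forms. This step is close in spirit to the analysis of Hankel matrices
in~\cite{kb}. The resulting bound is exact because the loss in the flattening is paid for
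by the products removed in the substitution (Lemma~\ref{lem:count}).

Some questions remain. We do not know exactly where~\eqref{eq:formula} stops, between
$N_q$ and $\frac94(q^2+q)+12$; for $q=2$ it still holds at $n=N_2+1=4$. We do not know
whether the Chinese remainder algorithm stays optimal once many cubic moduli are needed,
or whether a division can save one operation for odd $q$. Over $\F_2$ we obtain no new
exact value, and at $n=6,7$ our bound is one less than that of~\cite{wang}.

Section~\ref{sec:toy} goes through the smallest new case. Section~\ref{sec:types} defines
types, and Section~\ref{sec:techniques} develops the two lower-bound techniques.
Section~\ref{sec:rank} proves the lower bounds in Theorem~\ref{thm:rank}, and
Section~\ref{sec:slp} proves Theorem~\ref{thm:slp}. The matching algorithm is recalled in
Appendix~\ref{app:upper}.

\section{A toy example: \texorpdfstring{$\Rk{\F_3}{\Full{6}}\ge15$}{the rank of P6 over F3 is at least 15}}\label{sec:toy}

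We first run the argument for $q=3$ and $n=6$, quoting the lemmas that are proved later.

\subsection{Stage 1: substitution}

Take an algorithm with $r$ products. The polynomials $w_\lambda$ span the
$11$-dimensional output space, so $11$ of them form a basis. Let $H_1,\dots,H_{11}$ be the
dual basis. Each $H_i(fg)$ is a linear combination of the coefficients of $fg$. If we keep
only $k$ of these forms, then $11-k$ products are no longer used.

A list of $k$ forms has a type, consisting of $k+1$ integers $e_0,\dots,e_k$ with sum $12$.
Every nonzero polynomial of degree at most $1$ over $\F_3$ divides $x^3-x$. From this,
Lemma~\ref{lem:select} deduces that the forms can be chosen with $2\le e_i\le5$ for all
$i$. There are ten such types.

\subsection{Stage 2: flattening}

Suppose that $L$ products compute the chosen forms. For each $p$ with $1\le p\le k$,
Lemma~\ref{lem:koszul} gives
\[
  \binom{k-1}{p-1}L\ \ge\ 6\binom kp-\sum_{|J|=p}\max\Bigl\{0,\ 6-\sum_{i\in J}e_i\Bigr\},
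\]
where $J$ ranges over subsets of $\{0,\dots,k\}$. The ten cases are as follows.
\begin{center}
\begin{tabular}{lccccc}
\toprule
type & $k$ & removed & $p$ & bound on $L$ & bound on $r$\\
\midrule
$(5,5,2)$, $(5,4,3)$, $(4,4,4)$ & $2$ & $9$ & $1$ & $6$  & $15$\\
$(5,3,2,2)$                     & $3$ & $8$ & $2$ & $7$  & $15$\\
$(4,4,2,2)$, $(4,3,3,2)$        & $3$ & $8$ & $2$ & $8$  & $16$\\
$(3,3,3,3)$                     & $3$ & $8$ & $2$ & $9$  & $17$\\
$(4,2,2,2,2)$, $(3,3,2,2,2)$    & $4$ & $7$ & $3$ & $8$  & $15$\\
$(2,2,2,2,2,2)$                 & $5$ & $6$ & $3$ & $10$ & $16$\\
\bottomrule
\end{tabular}
\end{center}
In every case $r\ge15$. In the general proof, a second-moment estimate takes the place of
this table.

\section{Subspaces and types}\label{sec:types}

Let $K$ be any field and let $n\ge2$. Write $V_d$ for the space of polynomials in $K[x]$
of degree at most $d$, and write $a_+=\max\{a,0\}$.

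A functional $H\in V_{2n-2}^*$ defines the \emph{output form} $H(fg)$, where
$f,g\in V_{n-1}$. We describe a subspace of output forms by a list $S=(H_1,\dots,H_k)$.
The list may be empty or linearly dependent. Let $L(S)$ be the least number of products
$\ell\ell'$ whose $K$-span contains every $H_i(fg)$. Here $\ell$ and $\ell'$ are linear
forms in all $2n$ coefficients of $f$ and $g$, and the identities are identities of formal
polynomials. The products of a bilinear algorithm are of this kind.

\subsection{The type of a list}

For $0\le j\le2n-2$, define
\[
  \mu_j\colon V_j^k\to V_{2n-2-j}^*,\qquad
  \mu_j(g_1,\dots,g_k)(\varphi)=\sum_{i=1}^kH_i(g_i\varphi).
\]
The kernel of $\mu_j$ consists of the relations of degree at most $j$ among the $H_i$.
To treat all $j$ together, put
\[
  h_i=\sum_{s=0}^{2n-2}H_i(x^s)\,x^{2n-1-s}.
\]
For $g\in V_j$ and $0\le s\le2n-2-j$, the coefficient of $x^{2n-1-s}$ in $gh_i$ is
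$H_i(gx^s)$. Hence, for $g_1,\dots,g_k\in V_j$,
\begin{equation}\label{eq:remainder}
  \mu_j(g_1,\dots,g_k)=0
  \quad\Longleftrightarrow\quad
  \deg\Bigl(\sum_ig_ih_i \bmod x^{2n}\Bigr)\le j .
\end{equation}

Let $\eps_0,\dots,\eps_k$ be the standard basis of $K[x]^{k+1}$, and set
\[
  \Lambda=\Bigl\{(g_0,\dots,g_k)\in K[x]^{k+1}:\
  g_0\equiv\sum_{i=1}^kg_ih_i\pmod{x^{2n}}\Bigr\}.
\]
This is a free $K[x]$-module with basis
\[
  z_0=x^{2n}\eps_0,\qquad z_i=\eps_i+h_i\eps_0\quad(1\le i\le k),
\]
and the determinant of this basis is $x^{2n}$.

The \emph{degree} of a nonzero polynomial vector is the largest degree of its entries.
Its \emph{leading vector} is the vector of coefficients in that degree. Choose a basis
$y_0,\dots,y_k$ of $\Lambda$ whose degrees $e_0,\dots,e_k$ have the least possible sum.
We call $(e_0,\dots,e_k)$ the \emph{type} of $S$.

The leading vectors of the $y_i$ are linearly independent. Indeed, suppose they satisfy a
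nontrivial relation with coefficients $c_i$, and choose $l$ with $c_l\ne0$ and $e_l$
maximal. Replacing $y_l$ by $\sum_ic_ix^{e_l-e_i}y_i$ gives a basis with a smaller sum of
degrees, a contradiction. It follows that the determinant of $y_0,\dots,y_k$ has degree
$\sum_ie_i$, so
\begin{equation}\label{eq:sum}
  e_0+\dots+e_k=2n .
\end{equation}

\subsection{Reading off the type}

We use the following observation twice. If polynomial vectors $Y_\alpha$ have linearly
independent leading vectors, then
$\deg\sum_\alpha f_\alpha Y_\alpha=\max_\alpha(\deg f_\alpha+\deg Y_\alpha)$. Therefore
\begin{equation}\label{eq:dimension}
  \dim_K\Bigl\{Y\in\sum_\alpha K[x]\,Y_\alpha:\ \deg Y\le j\Bigr\}
  =\sum_\alpha(j+1-\deg Y_\alpha)_+ .
\end{equation}
In particular the type is well defined up to order. Appending the zero functional to $S$
replaces $\Lambda$ by $\Lambda\oplus K[x]$. This appends an entry $0$ to the type and does
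not change $L(S)$.

\begin{lemma}[Types and relations]\label{lem:type}
Let $0\le j\le2n-2$. The map $\mu_j$ is injective if and only if all $e_i\ge j+1$. It is
surjective if and only if all $e_i\le j+1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:remainder}, deleting the coordinate $g_0$ is an isomorphism from the vectors
of degree at most $j$ in $\Lambda$ onto $\ker\mu_j$. So~\eqref{eq:dimension} gives
$\dim\ker\mu_j=\sum_i(j+1-e_i)_+$, which proves the first claim. The map is surjective
exactly when its kernel has dimension
\[
  k(j+1)-(2n-1-j)=(k+1)(j+1)-2n=\sum_i(j+1-e_i).
\]
This happens exactly when no term $j+1-e_i$ is negative.
\end{proof}

\section{Two lower-bound techniques}\label{sec:techniques}

The first technique bounds $L(S)$ in terms of the type, over any field. The second finds
a list of suitable type inside an arbitrary algorithm. Only the second uses the finiteness
of the field.

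\subsection{Koszul flattening}

For $J\subseteq\{0,\dots,k\}$, write $e_J=\sum_{i\in J}e_i$.

\begin{lemma}[Flattening]\label{lem:koszul}
For $1\le p\le k$,
\[
  \binom{k-1}{p-1}L(S)\ \ge\ n\binom kp-
  \sum_{\substack{J\subseteq\{0,\dots,k\}\\|J|=p}}(n-e_J)_+ .
\]
\end{lemma}

\begin{proof}
Let $K^k$ have the basis $\eps_1,\dots,\eps_k$. For an index set $I$, let $\eps_I$ be the
wedge product of the $\eps_i$, $i\in I$, in increasing order, and define $z_I$ and $y_I$
in the same way. Put $\sgn(i,I)=(-1)^{|\{l\in I:\,l<i\}|}$. The \emph{Koszul map} of a
list $\beta_1,\dots,\beta_k$ of bilinear forms on a space $X$ is
\[
  {\textstyle\bigwedge^p}K^k\otimes X\to{\textstyle\bigwedge^{p-1}}K^k\otimes X^*,\qquad
  \eps_I\otimes a\mapsto\sum_{i\in I}\sgn(i,I)\,\eps_{I\setminus i}\otimes\beta_i(a,\cdot).
\]
It depends linearly on the list. Let $\kappa$ be the Koszul map of the forms $H_i(fg)$ on
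$X=V_{n-1}$. We bound its rank from both sides.

\emph{Upper bound.} Suppose that $\beta_i=c_i\,\ell\otimes\ell'$ for all $i$. Then the
Koszul map is the tensor product of contraction with $(c_1,\dots,c_k)$ and a map of rank
at most one. Its rank is therefore at most $\binom{k-1}{p-1}$.

Now write $H_i(fg)=\sum_{\lambda}c_{\lambda i}\,\ell_\lambda\ell'_\lambda$ with $L(S)$
products. Polarizing these quadratic forms gives
\[
  H_i(fg')+H_i(f'g)=\sum_\lambda c_{\lambda i}\,
  \bigl(\ell_\lambda\otimes\ell'_\lambda+\ell'_\lambda\otimes\ell_\lambda\bigr)
  \bigl((f,g),(f',g')\bigr)
\]
as bilinear forms on $V_{n-1}\oplus V_{n-1}$. The Koszul map of the left side is the direct
sum of two copies of $\kappa$. The right side has $2L(S)$ terms of the kind just
considered. Hence
\[
  \rank\kappa\le\binom{k-1}{p-1}L(S).
\]

\emph{Lower bound.} The domain of $\kappa$ has dimension $n\binom kp$, so it remains to
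bound the kernel. Regard $\bigwedge^p\Lambda$ as a submodule of $\bigwedge^pK[x]^{k+1}$.
It has the basis $y_J$, $|J|=p$. The vector $y_J$ has degree $e_J$, and its leading vector
is the wedge product of the leading vectors of its factors. These wedge products are
linearly independent. By~\eqref{eq:dimension}, the elements of degree at most $n-1$ in
$\bigwedge^p\Lambda$ form a space $M$ with
\[
  \dim M=\sum_{|J|=p}(n-e_J)_+ .
\]

Let $\omega=\sum_If_I\eps_I$ lie in $\ker\kappa$, where $I\subseteq\{1,\dots,k\}$ and
$f_I\in V_{n-1}$. Expanding the wedge products gives
\[
  \sum_If_Iz_I=\omega+\sum_{|I'|=p-1}\eta_{I'}\,\eps_0\wedge\eps_{I'},\qquad
  \eta_{I'}=\sum_{i\notin I'}\sgn(i,I'\cup i)\,f_{I'\cup i}\,h_i ,
\]
where $I'\subseteq\{1,\dots,k\}$ and $1\le i\le k$. By~\eqref{eq:remainder} with $j=n-1$,
the condition $\kappa(\omega)=0$ says that each $\eta_{I'}\bmod x^{2n}$ has degree at most
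$n-1$. The vectors $x^{2n}\eps_0\wedge\eps_{I'}=z_0\wedge z_{I'}$ lie in
$\bigwedge^p\Lambda$. So we may replace each $\eta_{I'}$ by its remainder, and we obtain an
element of $M$. Deleting the terms that contain $\eps_0$ from this element gives back
$\omega$. Thus $\dim\ker\kappa\le\dim M$, and the lemma follows.
\end{proof}

In the middle degree this bound has a simple consequence.

\begin{lemma}[Second moment]\label{lem:moment}
Let $k$ be odd and let $c$ be a real number. Put $B=\sum_i(e_i-c)$ and
$s=\sum_i(e_i-c)^2$. Then
\[
  L(S)\ge2n-c-\sqrt s,
\]
and the inequality is strict unless $B=\sqrt s$.
\end{lemma}

\begin{proof}
Write $t=k+1=2p$. Let $J$ be a uniformly random $p$-subset of $\{0,\dots,k\}$. Put
$\chi_i=1$ for $i\in J$ and $\chi_i=-1$ otherwise, and let
\[
  Z=\sum_i\chi_ie_i=\sum_i\chi_i(e_i-c).
\]
By~\eqref{eq:sum} we have $Z=2(e_J-n)$. Taking the complement of $J$ changes the sign of
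$Z$, so $\E(n-e_J)_+=\frac14\E|Z|$. Moreover
\[
  \binom kp=\frac{2(t-1)}t\binom{k-1}{p-1},\qquad\binom tp=2\binom kp .
\]
Lemma~\ref{lem:koszul} therefore reads
\[
  L(S)\ge\frac{t-1}t\,\bigl(2n-\E|Z|\bigr).
\]
For $i\ne l$ we have $\E\chi_i\chi_l=-1/(t-1)$, and so $\E Z^2=(ts-B^2)/(t-1)$. Also
$2n/t=c+B/t$. Using $\E|Z|\le\sqrt{\E Z^2}$, we get
\[
  L(S)\ge2n-c-\frac{B+\sqrt{t-1}\,\sqrt{ts-B^2}}{t}.
\]
Apply the Cauchy--Schwarz inequality to $(1,\sqrt{t-1})$ and $(B,\sqrt{ts-B^2})$. It shows
that the numerator is at most $t\sqrt s$. Equality requires $B\ge0$ and
$ts-B^2=(t-1)B^2$, that is, $B=\sqrt s$.
\end{proof}

\subsection{Substitution}

Consider an identity
\begin{equation}\label{eq:algorithm}
  fg=\sum_{\lambda=1}^rp_\lambda(f,g)\,w_\lambda,\qquad w_\lambda\in V_{2n-2},
\end{equation}
in which each $p_\lambda$ is a product of two linear forms over $K$. The products $fg$ span
$V_{2n-2}$, so the $w_\lambda$ do as well. In particular $r\ge2n-1$. Choose a basis
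$w_{\lambda_1},\dots,w_{\lambda_{2n-1}}$ among them, and let $H_1,\dots,H_{2n-1}$ be the
dual basis. For $I\subseteq\{1,\dots,2n-1\}$, write $S_I=(H_i)_{i\in I}$.

\begin{lemma}[Substitution]\label{lem:substitution}
For every $I$, we have $r\ge2n-1-|I|+L(S_I)$.
\end{lemma}

\begin{proof}
Apply $H_i$, for $i\in I$, to~\eqref{eq:algorithm}. If $l\notin I$, then
$H_i(w_{\lambda_l})=0$, so the product $p_{\lambda_l}$ does not occur. The remaining
$r-(2n-1-|I|)$ products compute $S_I$.
\end{proof}

The algorithm dictates the basis, but we are free to choose $I$.

\begin{lemma}[Selection]\label{lem:select}
Let $K=\F_q$, and let $H_1,\dots,H_{2n-1}$ be any basis of $V_{2n-2}^*$.
\begin{enumerate}
\item[(a)] For some $I$, the type of $S_I$ has all its entries in $[2,\,q+2]$.
\item[(b)] For some $I$, the type of $S_I$ has all its entries in $[3,\,q^2+q+3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
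For (a), put $j=1$, $\Delta=q+1$ and $\Pi=x^q-x$. For (b), put $j=2$, $\Delta=q^2+q+2$ and
$\Pi=(x^q-x)(x^{q^2}-x)$. In both cases $j\le2n-2$, every nonzero $g\in V_j$ divides
$\Pi$, and $\Pi/g\in V_{\Delta-j}$. We must find a type with entries in $[j+1,\Delta+1]$.

Let $I$ be maximal under inclusion such that the map $\mu_j$ of $S_I$ is injective. The
empty set has this property, so $I$ exists. By Lemma~\ref{lem:type}, all $e_i\ge j+1$. If
$2n\le\Delta+1$, the upper bound follows from~\eqref{eq:sum}. Otherwise $\Delta\le2n-2$,
and by Lemma~\ref{lem:type} it suffices to show that $\mu_\Delta$ is surjective.

Let $Q\in V_{2n-2-\Delta}$ be annihilated by the image of $\mu_\Delta$. This means that
\[
  H_l(QV_\Delta)=0\qquad\text{for all }l\in I .
\]
In particular $H_l(Q\Pi)=0$ for $l\in I$. Now let $i\notin I$. By maximality there are
$g\in V_j$ and $a_l\in V_j$, not all zero, with
\begin{equation}\label{eq:relation}
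  H_i(g\varphi)=\sum_{l\in I}H_l(a_l\varphi)\qquad\text{for all }\varphi\in V_{2n-2-j}.
\end{equation}
Here $g\ne0$, because $\mu_j$ is injective for $S_I$. Take $\varphi=Q\Pi/g$. Then
$a_l\varphi\in QV_\Delta$, so $H_i(Q\Pi)=0$. Thus the whole basis vanishes on $Q\Pi$.
Hence $Q=0$, and $\mu_\Delta$ is surjective.
\end{proof}

\section{The rank of polynomial multiplication}\label{sec:rank}

We now combine the two techniques. Large entries in the type weaken the flattening. But
they also force the list to be short, so that the substitution removes more products. The
next lemma balances these two effects.

\begin{lemma}[Balance]\label{lem:count}
Let $m\ge2$ be an integer. Let $S$ be a list of length $k$, over any field, whose type has
all its entries in $[2,m+2]$. Then
\[
  2n-1-k+L(S)\ \ge\ 3n-2-\lfloor m/2\rfloor .
\]
\end{lemma}

\begin{proof}
Put $u=n-1-k$, so that $2n-1-k=n+u$. The numbers $b_i=e_i-2$ lie in $[0,m]$, and
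by~\eqref{eq:sum} their sum is $2u$. Hence $u\ge0$, and $s=\sum_ib_i^2$ satisfies
$s\le2um$.

\emph{Case 1: $k$ is odd.} Lemma~\ref{lem:moment} with $c=2$ gives
\[
  n+u+L(S)\ge3n-2+u-\sqrt{2um}\ge3n-2-m/2,
\]
where the last step is the arithmetic--geometric mean inequality. The left side is an
integer, so the claim follows.

\emph{Case 2: $k$ is even.} Append the zero functional to $S$, and apply
Lemma~\ref{lem:moment} with $c=2$. The new entry of the type is $0$, so
\begin{equation}\label{eq:even}
  L(S)\ge2n-2-\sqrt{s+4},\qquad\text{strictly unless }2u-2=\sqrt{s+4}.
\end{equation}
Let $h=\lfloor m/2\rfloor\ge1$. By integrality it suffices to prove
\begin{equation}\label{eq:goal}
  L(S)>2n-2-(u+h+1).
\end{equation}
Since $s\le2u(2h+1)$, we have
\begin{equation}\label{eq:square}
  (u+h+1)^2-(s+4)\ \ge\ (u-h)^2+2h-3 .
\end{equation}
The right side is positive unless $h=1$ and $u\in\{0,1,2\}$. When it is positive,
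\eqref{eq:goal} follows from~\eqref{eq:even}.

Suppose then that $h=1$ and $u\in\{0,1,2\}$. If $u=1$, then $s\le(\sum_ib_i)^2=4$, so
$s+4<9=(u+h+1)^2$, and~\eqref{eq:goal} again follows. If $u\in\{0,2\}$, then
\eqref{eq:square} gives $\sqrt{s+4}\le u+h+1$. In addition $2u-2<\sqrt{s+4}$: this is clear
for $u=0$, and for $u=2$ it holds because $s>0$. So~\eqref{eq:even} is strict, which
proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The case $n=1$ is trivial, so let $n\ge2$. A bilinear algorithm with $r$ products is an
identity of the form~\eqref{eq:algorithm} over $K=\F_q$. Choose $I$ by
Lemma~\ref{lem:select}(a). Lemma~\ref{lem:substitution} and Lemma~\ref{lem:count} with
$m=q$ give
\[
  r\ge2n-1-|I|+L(S_I)\ge3n-2-\lfloor q/2\rfloor .
\]
Appendix~\ref{app:upper} gives an algorithm with exactly this many products for
$q/2+1\le n\le N_q$.

For the last assertion, choose $I$ by Lemma~\ref{lem:select}(b) instead. Put $k=|I|$,
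$W=q^2+q$ and $B=\sum_i(e_i-3)=2n-3(k+1)$. Then $B\ge0$ and $\sum_i(e_i-3)^2\le WB$. Apply
Lemma~\ref{lem:moment} with $c=3$, first appending the zero functional if $k$ is even. In
either case
\[
  L(S_I)\ge2n-3-\sqrt{WB+9}\ge2n-6-\sqrt{WB}.
\]
Since $2n-1-k=(4n+B)/3$ and $\sqrt{WB}\le B/3+3W/4$, Lemma~\ref{lem:substitution} gives
\[
  r\ge3n-2+\Bigl(\frac n3-4-\frac{3W}4\Bigr).
\]
For $n\ge\frac94W+12$ this is at least $3n-2$, which exceeds $3n-2-\lfloor q/2\rfloor$.
\end{proof}

\section{Straight-line programs}\label{sec:slp}

Let $X$ be the list of the $2n$ coefficients of $f$ and $g$, regarded as indeterminates.
A \emph{straight-line program with $r$ nonscalar operations} is a sequence
$\gamma_1,\dots,\gamma_r\in\F_q(X)$ of the following kind. Each $\gamma_\lambda$ is a
product or a quotient of two $\F_q$-linear combinations of $1$, the entries of $X$, and
$\gamma_1,\dots,\gamma_{\lambda-1}$. The program computes $fg$ if
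\begin{equation}\label{eq:program}
  fg=\sum_{\lambda=1}^r\gamma_\lambda c_\lambda+(\text{terms affine in }X),
\end{equation}
where the $c_\lambda\in\F_q[x]$ have degree at most $2n-2$.

\subsection{Passing to quadratic parts}

We use Strassen's expansion~\cite{strassen73}. Substitute $X=\xi+Y$ and expand in powers
of $Y$. If the program has no divisions, take $\xi=0$ and $K=\F_q$. In general, let $\xi$
be a list of new indeterminates and take $K=\F_q(\xi)$. Every nonzero rational function
then becomes a power series over $K$ with nonzero constant term.

Write $a^{(d)}$ for the part of $a$ of degree $d$ in $Y$. Then
\[
  (ab)^{(2)}=a^{(1)}b^{(1)}+a^{(0)}b^{(2)}+b^{(0)}a^{(2)} .
\]
Apply this to $\gamma=ab$ for a product, and to $a=\gamma b$ for a quotient $\gamma=a/b$.
In both cases $\gamma^{(2)}$ is a product of two linear forms plus a $K$-linear combination
of $a^{(2)}$ and $b^{(2)}$. By induction,
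\[
  \gamma_\lambda^{(2)}=p_\lambda+\sum_{\nu<\lambda}\alpha_{\lambda\nu}\,p_\nu,
  \qquad\alpha_{\lambda\nu}\in K,
\]
where each $p_\lambda$ is a product of two linear forms in $Y$. Taking quadratic parts
in~\eqref{eq:program} gives an identity~\eqref{eq:algorithm} over $K$, with
\[
  w_\nu=c_\nu+\sum_{\lambda>\nu}\alpha_{\lambda\nu}\,c_\lambda .
\]

Call a subspace of $V_{2n-2}$ or of its dual \emph{rational} if it has a basis whose
coordinates in the monomial basis, or its dual, lie in $\F_q$. The vectors $w_\nu$ need
not have coordinates in $\F_q$. However, the span of $w_\nu,\dots,w_r$ equals the span of
$c_\nu,\dots,c_r$, so it is rational.

Let $\lambda_1<\dots<\lambda_{2n-1}$ be the indices $\lambda$ for which $w_\lambda$ is not
in the span of the later vectors. These $w_\lambda$ form a basis; let
$H_1,\dots,H_{2n-1}$ be the dual basis. The span of $H_1,\dots,H_i$ is the annihilator of
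$\{w_\lambda:\lambda>\lambda_i\}$. It is therefore rational for every $i$.

\subsection{Selection along a rational flag}

This weaker form of rationality costs only one unit in the type.

\begin{lemma}[Selection over an extension field]\label{lem:flag}
Let $K\supseteq\F_q$, and let $H_1,\dots,H_{2n-1}$ be a basis of $V_{2n-2}^*$ such that
every $F_i=\operatorname{span}(H_1,\dots,H_i)$ is rational. Then, for some $I$, the type of
$S_I$ has all its entries in $[2,q+3]$.
\end{lemma}

\begin{proof}
Let $M_i\subseteq V_{2n-3}^*$ be the image of $\mu_1$ for the list $(H_1,\dots,H_i)$. It
depends only on $F_i$, so it is defined over $\F_q$. Let
\[
  I_0=\{i:\dim M_i=\dim M_{i-1}+2\}.
\]
The map $\mu_1$ of $S_{I_0}$ is injective, since the largest index $i$ occurring in a
nontrivial relation would have $\dim M_i\le\dim M_{i-1}+1$. Extend $I_0$ to a maximal set
$I$ for which $\mu_1$ is injective. By Lemma~\ref{lem:type}, all entries of the type of
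$S_I$ are at least $2$.

Fix $i\notin I_0$, and choose $H'\in F_i\setminus F_{i-1}$ with coordinates in $\F_q$. The
map $V_1\to M_i/M_{i-1}$ that sends $g$ to the class of $\varphi\mapsto H'(g\varphi)$ is
defined over $\F_q$ and is not injective. So its kernel contains a nonzero $g_i$ with
coefficients in $\F_q$. Since $H_i\in KH'+F_{i-1}$, there are $a_{il}\in V_1$ with
\begin{equation}\label{eq:flag}
  H_i(g_i\varphi)=\sum_{l<i}H_l(a_{il}\varphi)\qquad\text{for all }\varphi\in V_{2n-3}.
\end{equation}

If $2n\le q+3$, we are done by~\eqref{eq:sum}. Otherwise it suffices to show that the map
$\mu_{q+2}$ of $S_I$ is surjective. Let $Q\in V_{2n-4-q}$ satisfy $H_l(QV_{q+2})=0$ for all
$l\in I$, and put $\Pi=x^q-x$. We show by induction on $i$ that
\[
  H_i(Q\Pi V_1)=0 .
\]
This is clear for $i\in I$, so let $i\notin I$. Taking $\varphi=Q\Pi$ in~\eqref{eq:flag}
and using the induction hypothesis gives
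\[
  H_i(Q\Pi g_i)=0 .
\]
By the maximality of $I$, a relation~\eqref{eq:relation} holds with $j=1$ and some nonzero
$g\in V_1$, whose coefficients now lie in $K$. Taking $\varphi\in QV_{q+1}$ there gives
\[
  H_i(QgV_{q+1})=0 .
\]
If $g$ is proportional to $g_i$, then $g$ divides $\Pi$ and $\Pi V_1\subseteq gV_{q+1}$, so
the claim holds. Otherwise $g$ and $g_i$ span $V_1$. Since $H_i$ vanishes on both $Q\Pi g$
and $Q\Pi g_i$, the claim holds again.

Thus the whole basis vanishes on $Q\Pi$, and $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slp}]
The case $n=1$ is trivial, so let $n\ge2$. The expansion above gives an
identity~\eqref{eq:algorithm} with $r$ products, so $r\ge2n-1$. Without divisions we have
$K=\F_q$, and (a) follows from Lemmas~\ref{lem:substitution}, \ref{lem:select}(a),
and~\ref{lem:count} with $m=q$. In general we use Lemma~\ref{lem:flag} in place of
Lemma~\ref{lem:select}, and apply Lemma~\ref{lem:count} with $m=q+1$. This gives
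\[
  r\ge3n-2-\lfloor(q+1)/2\rfloor=3n-2-\lceil q/2\rceil,
\]
which is (b).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{abk}
A.~Averbuch, N.~H. Bshouty, and M.~Kaminski.
A classification of algorithms for multiplying polynomials of small degree over finite fields.
\emph{J. Algorithms}, 13(4):577--588, 1992.

\bibitem{survey}
S.~Ballet, J.~Chaumine, J.~Pieltant, M.~Rambaud, H.~Randriambololona, and R.~Rolland.
On the tensor rank of multiplication in finite extensions of finite fields and related issues in algebraic geometry.
arXiv:1906.07456, 2019.

\bibitem{bdez}
R.~Barbulescu, J.~Detrey, N.~Estibals, and P.~Zimmermann.
Finding optimal formulae for bilinear maps.
In \emph{Arithmetic of Finite Fields (WAIFI)}, 2012.

\bibitem{brockett}
R.~W. Brockett and D.~Dobkin.
On the optimal evaluation of a set of bilinear forms.
\emph{Linear Algebra Appl.}, 19:207--235, 1978.

\bibitem{brown}
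M.~R. Brown and D.~P. Dobkin.
An improved lower bound on polynomial multiplication.
\emph{IEEE Trans. Comput.}, 29:337--340, 1980.

\bibitem{bk90}
N.~H. Bshouty and M.~Kaminski.
Multiplication of polynomials over finite fields.
\emph{SIAM J. Comput.}, 19(3):452--456, 1990.

\bibitem{bk06}
N.~H. Bshouty and M.~Kaminski.
Polynomial multiplication over finite fields: from quadratic to straight-line complexity.
\emph{Comput. Complexity}, 15(3):252--262, 2006.

\bibitem{chudnovsky}
D.~V. Chudnovsky and G.~V. Chudnovsky.
Algebraic complexities and algebraic curves over finite fields.
\emph{J. Complexity}, 4(4):285--316, 1988.

\bibitem{fz}
C.~M. Fiduccia and Y.~Zalcstein.
Algebras having linear multiplicative complexities.
\emph{J. ACM}, 24:311--331, 1977.

\bibitem{forney}
G.~D. Forney, Jr.
Minimal bases of rational vector spaces, with applications to multivariable linear systems.
\emph{SIAM J. Control}, 13:493--520, 1975.

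\bibitem{kaminski}
M.~Kaminski.
A lower bound on the complexity of polynomial multiplication over finite fields.
\emph{SIAM J. Comput.}, 34:960--992, 2005.

\bibitem{kb}
M.~Kaminski and N.~H. Bshouty.
Multiplicative complexity of polynomial multiplication over finite fields.
\emph{J. ACM}, 36:150--170, 1989.

\bibitem{landsberg}
J.~M. Landsberg.
New lower bounds for the rank of matrix multiplication.
\emph{SIAM J. Comput.}, 43:144--149, 2014.

\bibitem{lo}
J.~M. Landsberg and G.~Ottaviani.
New lower bounds for the border rank of matrix multiplication.
\emph{Theory Comput.}, 11:285--298, 2015.

\bibitem{lempel}
A.~Lempel and S.~Winograd.
A new approach to error-correcting codes.
\emph{IEEE Trans. Inform. Theory}, 23:503--508, 1977.

\bibitem{li}
J.~Li.
Rank and border rank additivity of complex tensors with a Hankel summand.
arXiv:2610.24982, 2026.

\bibitem{pan}
V.~Ya. Pan.
Methods of computing values of polynomials.
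\emph{Russian Math. Surveys}, 21:105--136, 1966.

\bibitem{strassen73}
V.~Strassen.
Vermeidung von Divisionen.
\emph{J. Reine Angew. Math.}, 264:184--202, 1973.

\bibitem{strassen83}
V.~Strassen.
Rank and optimal computation of generic tensors.
\emph{Linear Algebra Appl.}, 52/53:645--685, 1983.

\bibitem{toom}
A.~L. Toom.
The complexity of a scheme of functional elements realizing the multiplication of integers.
\emph{Soviet Math. Dokl.}, 1963.

\bibitem{wang}
C.~Wang.
Automated lower bounds for bilinear complexity over finite fields.
arXiv:2603.07280, 2026.

\bibitem{winograd}
S.~Winograd.
Some bilinear forms whose multiplicative complexity depends on the field of constants.
\emph{Math. Systems Theory}, 10:169--180, 1977.

\end{thebibliography}

\appendix

\section{The matching algorithm}\label{app:upper}

The construction is classical, and we recall it to check its exact range. The product $fg$
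is determined linearly by its coefficient of $x^{2n-2}$ and its residues modulo pairwise
coprime polynomials of total degree $2n-2$. That coefficient costs one product, and so does
each linear modulus. A quadratic modulus costs three products, by evaluation at $0$, $1$
and $\infty$.

Let $q/2+1\le n\le\lceil q^2/2\rceil+1$, and put $d=n-1-\lceil q/2\rceil$. Then
$0\le d\le(q^2-q)/2$, so there are $d$ distinct monic irreducible quadratics. Use these
together with the $q$ monic linear polynomials. If $q$ is odd, also replace the modulus $x$
by $x^2$, at a cost of two more products. With $\rho=q\bmod2$, the total degree is
$q+\rho+2d=2n-2$, and the number of products is
\[
  1+q+2\rho+3d=3n-2-\lfloor q/2\rfloor .
\]

This covers all $n$ with $q/2+1\le n\le N_q$, except $n=(q^2+5)/2$ for odd $q\ge5$. In that
case use all monic irreducible polynomials of degree $1$ and $2$, and one irreducible cubic.
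The total degree is $q^2+3=2n-2$. The cubic modulus costs five products, because $\F_q$ has
at least five evaluation points. The number of products is
\[
  1+q+\tfrac32(q^2-q)+5=3n-2-\lfloor q/2\rfloor .
\]

\end{document}
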